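\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\epsilon}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\si{\sigma}
\def\acts{\curvearrowright}
\def\tits{\partial_{T}}
\def\geo{\partial_{\infty}}
\def\I{\mathcal I}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\CL}{CL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{Periodic flats and invariant sets at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct periodic flats from closed invariant subsets of the boundary of a CAT(0) group.
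If such a group has conjugator length $o(n\log n)$, then it contains $\Z^2$, is virtually cyclic,
or acts minimally on its boundary. Neither the duality condition nor geodesic completeness is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
Throughout, $X$ is an unbounded, complete and locally compact CAT(0) space with a
{\em geometric} (properly discontinuous, cocompact and isometric) action $\Ga\acts X$.
A flat in $X$ is {\em periodic} if a free abelian subgroup of $\Ga$ acts on it cocompactly by translations.
Guralnik and Swenson found a round sphere in the Tits boundary $\tits X$ which meets every
non-empty closed $\Ga$-invariant subset of the ideal boundary $\geo X$ \cite{GS}.
Their sphere bounds a flat, but that flat is obtained as a limit and yields no subgroup of $\Ga$.
Our main result is a periodic version of their theorem.

Fix a word metric on $\Ga$. The {\em conjugator length} $\CL(n)$ is the least number such that any two conjugate elements
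of length at most $n$ are conjugated by an element of length at most $\CL(n)$.
We say that $\Ga$ has {\em short conjugators} if $\CL(n)=o(n\log n)$.
This includes all groups with linear conjugator length.

\begin{introthm}\label{thm_A}
Suppose that $\Ga$ has short conjugators. Then for every $\eps>0$ there is a periodic flat $F\subset X$ such that
every non-empty closed $\Ga$-invariant subset of $\geo X$ contains a point at Tits distance at most $\eps$ from $\tits F$.
\end{introthm}

The dimension of $F$ is not prescribed. The dynamics at infinity forces it to be large whenever there are many invariant sets.

\subsection{Applications to rigidity}
The Rank Rigidity Conjecture \cite{BB} predicts that a geodesically complete $X$ without a periodic rank 1 geodesic is
a higher rank symmetric space, a Euclidean building or a product. In each of these cases $\Ga$ contains $\Z^2$ \cite{PR,CC,CZ}.
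In the rank 1 case $\Ga$ is virtually cyclic or acts minimally on $\geo X$ \cite[Chapter~III]{Ba}.
The conjecture is known for cube complexes \cite{CS} and for spaces without 3-flats \cite{St3}; see also \cite{Ho} for minimality
in right-angled Coxeter groups. We obtain the predicted alternative without identifying the space.

\begin{introthm}\label{thm_B}
Suppose that $\Ga$ has short conjugators. Then $\Ga$ contains $\Z^2$, is virtually cyclic, or acts minimally on $\geo X$.
\end{introthm}

Larger families of invariant sets give larger abelian subgroups. We equip the set of minimal subsets of $\geo X$ with the Hausdorff distance
of the Tits angle.

\begin{introthm}\label{thm_C}
Suppose that $\Ga$ has short conjugators, and let $\rho$ be the maximal rank of a free abelian subgroup of $\Ga$.
Then the space of minimal subsets of $\geo X$ has Hausdorff dimension at most $\rho-1$.
\end{introthm}

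Equality holds for uniform lattices in symmetric spaces of noncompact type.

We call $X$ a {\em Hadamard space} if it is geodesically complete.
Stadler proved Rank Rigidity for Hadamard spaces under two assumptions: $\Ga$ satisfies the duality condition, and $\tits X$ has a non-empty relatively compact
open subset \cite{St}. Whether the first assumption always holds is a question of Ballmann \cite[Chapter~III]{Ba}.

\begin{introthm}\label{thm_D}
Let $X$ be a Hadamard space. Suppose that $\Ga$ has short conjugators and does not contain $\Z^2$.
Then $\Ga$ satisfies the duality condition. If moreover $\tits X$ has a non-empty relatively compact open subset, then
$X$ contains a periodic rank 1 geodesic.
\end{introthm}

The assumption on conjugators can be traded for one on the boundary. A subset of $\geo X$ is {\em separated} if the Tits distances between its
distinct points have a positive lower bound.

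\begin{introthm}[Flat Closing]\label{thm_E}
Let $X$ be a Hadamard space such that $\geo X$ contains a non-empty, closed, $\Ga$-invariant and separated subset.
If $X$ contains a flat plane, then $\Ga$ contains $\Z^2$.
\end{introthm}

These results settle neither the Rank Rigidity Conjecture nor Ballmann's question.
Short conjugators are an additional hypothesis: the general bound for CAT(0) groups is exponential \cite[Chapter~III.$\Gamma$.1]{BH}.
We use the hypothesis only in Proposition~\ref{prop_closing}, and we have not been able to remove it.

\subsection{On the proof of Theorem~\ref{thm_A}}
To a closed invariant set $M$ we attach the function
\[p_M(\xi)=\sup_{\zeta\in M}\big(-\cos\angle(\xi,\zeta)\big).\]
It extends to a convex $\Ga$-invariant function on the Tits cone, which is a CAT(0) space.
If a subgroup fixes a point of the cone, then it fixes the projections of this point to the sublevel sets of $p_M$.
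For a suitable abelian subgroup, the fixed points at infinity form the boundary of a periodic flat $F$.
Therefore $p_M$ decreases as fast along $F$ as it does in the whole cone. If the rate is close to $1$, then $\tits F$ passes close to $M$.

At almost every point of a top-dimensional sphere the rate is exactly $1$. It depends only on the orbit closure of the point.
So it remains to approximate orbit closures, in the Tits metric, by those of endpoints of axes. This is done by a closing lemma.

Several ingredients are classical. The description of fixed points at infinity through centralizers is due to Ruane \cite{Ru}.
Producing axial isometries from near returns of a geodesic goes back to Swenson \cite{Sw}.
Section~\ref{sec_bal} is related to the $\pi$-convergence of Papasoglu and Swenson \cite{PS} and to \cite{GS},
and Lemma~\ref{lem_sym} is a variant of \cite[Lemma~27]{Ri}.

\subsection{Organization}
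Section~\ref{sec_pre} fixes notation and collects facts on flats.
In Section~\ref{sec_conv} we study the functions $p_M$ and their restrictions to periodic flats.
Section~\ref{sec_clos} contains the closing lemma.
Theorems~\ref{thm_A}--\ref{thm_D} are proved in Section~\ref{sec_main}, and Theorem~\ref{thm_E} in Section~\ref{sec_sep}.

\section{Preliminaries}\label{sec_pre}

Our general references are \cite{Ba,BH}.

\subsection{The Tits cone}
We write $|x,y|$ for distances. A {\em line} is a complete unit speed geodesic $c$, and $c^\pm$ are its ideal endpoints.
Topological notions on $\geo X$ refer to the cone topology, in which $\geo X$ is compact.
The Tits angle $\angle$ is the Tits metric truncated at $\pi$. It is lower semicontinuous on $\geo X\times\geo X$.
Points at angle $\pi$ are {\em antipodes}.

The Busemann function $b_\zeta$ of $\zeta\in\geo X$ is convex and 1-Lipschitz, and $b_\zeta(y)-b_\zeta(x)$ is continuous in $(\zeta,x,y)$.
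If $c$ is a ray to $\xi$, then
\begin{equation}\label{eq_slope}
\text{the slope of $b_\zeta\circ c$ increases to $-\cos\angle(\xi,\zeta)$.}
\end{equation}

The {\em Tits cone} $C$ is the Euclidean cone over $(\geo X,\angle)$. It is a complete CAT(0) space on which $\Ga$ acts by isometries.
We identify $\geo X$ with its unit sphere and put $\<s\xi,t\zeta\>=st\cos\angle(\xi,\zeta)$.
The function $-\<\,\cdot\,,\zeta\>$ is the Busemann function of the ray $t\mapsto t\zeta$ in $C$. Hence it is convex and 1-Lipschitz.
For an $\ell$-flat $F\subset X$, the cone $C_F\subset C$ over $\tits F$ is a convex subset isometric to $\R^\ell$. We treat it as a vector space.

\subsection{Top-dimensional flats}
Let $k$ denote the maximal dimension of a flat in $X$. Then $\tits X$ has dimension $k-1$ \cite[Theorem~C]{Kl}.

\begin{lem}\label{lem_antipode}
Let $F$ be a $k$-flat. For $u\in\tits F$ and $\zeta\in\geo X$ we have
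\[-\<u,\zeta\>=\max\{\<u,q\>:\ q\in\tits F,\ \angle(q,\zeta)=\pi\}.\]
In particular, $\zeta$ has an antipode in $\tits F$.
\end{lem}

\begin{proof}
By the triangle inequality it suffices to find an antipode $q\in\tits F$ of $\zeta$ with $\angle(u,q)=\pi-\angle(u,\zeta)$.
This is clear if $\angle(u,\zeta)\in\{0,\pi\}$, which is always the case for $k=1$.
Otherwise we use the following fact \cite[Lemma~2.1]{BL}: in a $d$-dimensional CAT(1) space, every point has an antipode in every round $d$-sphere.
Applied to the link of $\tits X$ at $u$, it shows that the geodesic from $\zeta$ to $u$ continues inside $\tits F$ as a local geodesic.
A local geodesic of length $\pi$ in a CAT(1) space is a geodesic, and we take $q$ to be its endpoint.
\end{proof}

\subsection{Periodic flats}
Every $g\in\Ga$ is semisimple. We denote its translation length by $|g|$ and its set of minimal displacement by $\Min(g)$.
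If $|g|>0$, then $g$ is {\em axial}, and $g^\pm$ are the endpoints of its axes.

\begin{lem}[{compare \cite{Ru,Sw}}]\label{lem_fix}
Let $g\in\Ga$ be axial, and let $A<\Ga$ have maximal rank among the free abelian subgroups containing $g$.
Then $A$ acts cocompactly by translations on a flat $F$, and the fixed point set of $A$ in $\geo X$ is $\tits F$. It contains $g^\pm$.
\end{lem}

\begin{proof}
By the Flat Torus Theorem \cite[II.7.1]{BH}, the set $\Min(A)=\bigcap_{a\in A}\Min(a)$ splits as $Y\times\R^\ell$, where $\ell$ is the rank of $A$.
The group $A$ acts trivially on $Y$ and as a lattice of translations on $\R^\ell$. Put $F=\{y\}\times\R^\ell$ for some $y\in Y$.
Displacement functions do not increase along rays to fixed points. Hence the fixed point set of $A$ in $\geo X$ is $\geo\Min(A)$.
We have to show that $Y$ is bounded.

The centralizer $Z$ of $A$ acts cocompactly on $\Min(A)$. Indeed, given $x_n\in\Min(A)$, choose $\ga_n\in\Ga$ such that $(\ga_nx_n)$ is bounded.
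For each member $a$ of a basis of $A$, the elements $\ga_na\ga_n^{-1}$ move $\ga_nx_n$ by $|a|$, so they lie in a finite set.
After passing to a subsequence they do not depend on $n$. Then $\ga_1^{-1}\ga_n\in Z$ moves $x_n$ into a fixed bounded set.

The group $Z$ preserves the splitting and acts on $\R^\ell$ by translations. It follows that $Z/A$ acts geometrically on $Y$.
If $Y$ were unbounded, then $Z/A$ would contain an element of infinite order \cite[Theorem~11]{Sw}.
Together with $A$, a lift of this element would generate $\Z^{\ell+1}$, contrary to the choice of $A$.
\end{proof}

We call such a flat $F$ {\em associated} to $g$. If $\Ga$ does not contain $\Z^2$, then we may take $A=\<g\>$. So in this case $g^\pm$ are the only fixed points of $g$ in $\geo X$.

\begin{lem}\label{lem_conj}
If $\Ga$ has short conjugators, then there is a non-decreasing function $\varphi(T)=o(T\log T)$ such that
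$|x,\Min(g)|\leq\varphi(|x,gx|)$ for all $x\in X$ and $g\in\Ga$.
\end{lem}

\begin{proof}
Fix $o\in X$ and $D>0$ such that $\Ga o$ is $D$-dense. Let $y\in\Min(g)$, and choose $\alpha,\beta\in\Ga$ with $|x,\alpha o|\leq D$ and $|y,\beta o|\leq D$.
The elements $g_1=\alpha^{-1}g\alpha$ and $g_2=\beta^{-1}g\beta$ move $o$ by at most $|x,gx|+2D$.
Let $h$ be a shortest element with $g_1=hg_2h^{-1}$. Then $\alpha h\beta^{-1}y$ lies in $\Min(g)$ and has distance at most $|o,ho|+2D$ from $x$.
The claim follows because the orbit map is a quasi-isometry.
\end{proof}

\section{Convex functions at infinity}\label{sec_conv}

No assumption on conjugators is made in this section.

\subsection{Invariant sets}
Let $\I$ be the family of non-empty closed $\Ga$-invariant subsets of $\geo X$. Let $O(\xi)\in\I$ be the closure of the orbit $\Ga\xi$.
For $M\in\I$, $\xi\in\geo X$, $v\in C$ and $x,y\in X$ put
\begin{gather*}
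r_M(\xi)=\min_{\zeta\in M}\angle(\xi,\zeta),\qquad p_M(v)=\sup_{\zeta\in M}\big(-\<v,\zeta\>\big),\\
s_M(x,y)=\max_{\zeta\in M}\big(b_\zeta(y)-b_\zeta(x)\big).
\end{gather*}
These functions are $\Ga$-invariant and 1-Lipschitz in each variable, where $\geo X$ carries the metric $\angle$.
The function $p_M$ is convex and positively homogeneous, and $s_M$ satisfies the triangle inequality.

On $\geo X$, both $r_M$ and $p_M$ are lower semicontinuous. Therefore
\begin{equation}\label{eq_lsc}
r_M\leq r_M(\xi)\quad\text{and}\quad p_M\leq p_M(\xi)\quad\text{on }O(\xi).
\end{equation}
In particular they are constant on minimal sets. Semicontinuity also shows that the supremum defining $p_{O(\eta)}$ may be taken over $\Ga\eta$. Hence
\begin{equation}\label{eq_symm}
p_{O(\eta)}(\xi)=p_{O(\xi)}(\eta).
\end{equation}
By \eqref{eq_lsc}, the Hausdorff distance between $O(\xi)$ and $O(\eta)$ with respect to $\angle$ is
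\[d(\xi,\eta)=\max\{r_{O(\eta)}(\xi),\,r_{O(\xi)}(\eta)\},\]
and for every $M\in\I$ we have
\begin{equation}\label{eq_lip}
|r_M(\xi)-r_M(\eta)|\leq d(\xi,\eta),\qquad |p_M(\xi)-p_M(\eta)|\leq d(\xi,\eta).
\end{equation}

\begin{lem}\label{lem_grad}
Let $F$ be a $k$-flat and $M\in\I$. Then $p_M|_{C_F}$ is the support function of the non-empty set of points in $\tits F$ which have an antipode in $M$.
In particular, it takes the value $1$ on $\tits F$, and its gradient has norm $1$ wherever it exists.
\end{lem}

\begin{proof}
The first statement is Lemma~\ref{lem_antipode}. Where the support function of a bounded set is differentiable, its gradient lies in the closure of the set.
\end{proof}

\subsection{Balanced lines}\label{sec_bal}
Let $c$ be a ray to $\xi$. By \eqref{eq_slope}, the continuous functions $\zeta\mapsto b_\zeta(c(t+1))-b_\zeta(c(t))$ increase to $-\cos\angle(\xi,\zeta)$.
Since $M$ is compact, both their maxima and their minima over $M$ pass to the limit. Thus, as $t\to\infty$,
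\begin{equation}\label{eq_limits}
s_M(c(t),c(t+1))\nearrow p_M(\xi),\qquad s_M(c(t+1),c(t))\searrow\cos r_M(\xi).
\end{equation}
Consequently, along a line $c$ the function $t\mapsto s_M(c(t),c(t+1))$ increases from $\cos r_M(c^-)$ to $p_M(c^+)$.

\begin{dfn}
A line $c$ is {\em balanced} if for all $M\in\I$
\[p_M(c^+)=\cos r_M(c^-)\quad\text{and}\quad p_M(c^-)=\cos r_M(c^+).\]
\end{dfn}

Every line in a periodic flat is balanced. Indeed, a linear flow on a torus is recurrent, so the monotone function above is constant for both orientations.
In particular, axes are balanced.

Let $c_0$ be a ray to $\xi$. By cocompactness there are $t_n\to\infty$ and $\ga_n\in\Ga$ such that $t\mapsto\ga_nc_0(t_n+t)$ converges to a line $c$.
We call $c$ a {\em limit line} of $\xi$.

\begin{lem}\label{lem_limit}
A limit line $c$ of $\xi$ is balanced and satisfies $O(c^+)=O(\xi)$. In particular, $\cos r_M(c^-)=p_M(\xi)$ for all $M\in\I$.
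\end{lem}

\begin{proof}
By \eqref{eq_limits} and the invariance of $s_M$, we have $s_M(c(t),c(t+1))=p_M(\xi)$ and $s_M(c(t+1),c(t))=\cos r_M(\xi)$ for all $t$.
Hence $c$ is balanced, $p_M(c^+)=p_M(\xi)$ and $r_M(c^+)=r_M(\xi)$.
Since $M$ is the zero set of $r_M$, the points $c^+$ and $\xi$ lie in the same members of $\I$.
\end{proof}

Following \cite{St}, we call $M\subset\geo X$ {\em symmetric} if $c^+\in M$ implies $c^-\in M$ for every line $c$.

\begin{lem}\label{lem_sym}
If $M\in\I$ and $p_M=1$ on $M$, then $M$ is symmetric.
\end{lem}

\begin{proof}
Let $c_0$ be a line with $c_0^-\in M$, and let $c$ be a limit line of $c_0^+$ obtained from $c_0$.
Then $c^-$ is a limit of translates of $c_0^-$, so it lies in $M$.
By Lemma~\ref{lem_limit} we get $\cos r_M(c_0^+)=\cos r_M(c^+)=p_M(c^-)=1$.
\end{proof}

\subsection{Descent inside a periodic flat}
The next proposition is the source of all abelian subgroups in Theorems~\ref{thm_A}--\ref{thm_C}.

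\begin{prop}\label{prop_descent}
Let $g\in\Ga$ be axial with associated flat $F$. For all $M\in\I$, $\xi\in\geo X$ and $w\in C$ there is $w'\in C_F$ with
\[p_M(w')\leq p_M(w)\quad\text{and}\quad |g^+,w'|\leq|\xi,w|+d(\xi,g^+).\]
\end{prop}

\begin{proof}
Write $w=s\zeta$ with $\zeta\in\geo X$, and put $\theta=d(\xi,g^+)$.
By \eqref{eq_lip} there is $\zeta'\in O(\zeta)$ with $\angle(g^+,\zeta')\leq\angle(\xi,\zeta)+\theta$.
The definition of the cone metric gives $|g^+,s\zeta'|\leq|\xi,w|+\theta$.
By \eqref{eq_lsc}, the point $s\zeta'$ lies in
\[B=\{v\in C:\ p_M(v)\leq p_M(w)\}.\]
This set is closed, convex and $\Ga$-invariant. Let $w'$ be the point of $B$ nearest to $g^+$. It satisfies both inequalities.
The group $A$ from Lemma~\ref{lem_fix} fixes $g^+$ and preserves $B$, so it fixes $w'$. Hence $w'\in C_F$.
\end{proof}

\section{A closing lemma for orbit closures}\label{sec_clos}

\subsection{Returns}

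\begin{dfn}
Let $c$ be a line and $L\geq1$. An {\em $L$-return} of $c$ is a triple $(g,t,T)$ with $g\in\Ga$, $t\in\R$ and $T\geq2L$ such that
\[|gc(t),c(t+T)|\leq1\quad\text{and}\quad|gc(t+L),c(t+T+L)|\leq1.\]
\end{dfn}

Note that then $(g^{-1},-t-T-L,T)$ is an $L$-return of the reversed line.

\begin{lem}\label{lem_return}
There is a constant $\Lambda$ such that for every $L\geq1$, every line has an $L$-return with $T\leq e^{\Lambda L}$.
\end{lem}

\begin{proof}
For $i=0,1,2,\ldots$ choose $\ga_i\in\Ga$ which moves $c(2iL)$ into a fixed compact set.
The growth of $\Ga$ is at most exponential. So the closed $L$-neighborhood of this set is covered by $e^{O(L)}$ sets of diameter at most $1$.
Hence there are $i<j\leq e^{O(L)}$ with $|\ga_ic(2iL+s),\ga_jc(2jL+s)|\leq1$ for $s=0$ and $s=L$.
Take $g=\ga_j^{-1}\ga_i$, $t=2iL$ and $T=2(j-i)L$.
\end{proof}

Fix an $L$-return $(g,t,T)$ of $c$ and put $x=c(t)$. For a convex 1-Lipschitz function $f$ on $X$, let $a(f)$ and $a'(f)$ be the average slopes of $f\circ c$ on
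$[t,t+L]$ and on $[t+T,t+T+L]$, respectively. Convexity and the definition of a return give
\begin{equation}\label{eq_step}
a'(f)\geq a(f),\quad a(f\circ g)\geq a'(f)-\tfrac2L,\quad f(gx)-f(x)\geq T\,a(f)-1.
\end{equation}

Suppose that $g$ is axial. By \eqref{eq_slope},
\begin{equation}\label{eq_rate}
\lim_{n\to\infty}\tfrac1n\,b_\zeta(g^{\pm n}x)=-|g|\cos\angle(g^\pm,\zeta).
\end{equation}
For $\zeta\in M\in\I$, each step $b_\zeta(g^{n+1}x)-b_\zeta(g^nx)$ is at most $s_M(x,gx)$, and $s_M(x,gx)\leq T\,p_M(c^+)+1$ by \eqref{eq_slope}.
The same applies to the reversed line. Therefore
\begin{equation}\label{eq_upper}
|g|\,p_M(g^\pm)\leq T\,p_M(c^\pm)+1\qquad\text{for all }M\in\I.
\end{equation}

\subsection{Approximation by axes}
A return need not have translation length close to $T$. The points $g^nx$ could wind slowly around a distant axis, as for a Euclidean screw motion
with a small angle. Short conjugators rule this out.

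\begin{prop}\label{prop_closing}
Suppose that $\Ga$ has short conjugators. Then for every $\xi\in\geo X$ and $\theta>0$ there is an axial $g\in\Ga$ with $d(\xi,g^+)<\theta$.
\end{prop}

\begin{proof}
Let $c$ be a limit line of $\xi$. By Lemma~\ref{lem_limit}, it is balanced and we may assume $\xi=c^+$.
For each $L$ choose a return $(g,t,T)$ as in Lemma~\ref{lem_return}, and put $x=c(t)$.

\smallskip
\noindent\textit{Claim 1:} $|g|/T\to1$ as $L\to\infty$.

Clearly $|g|\leq|x,gx|\leq T+1$. Let $f$ be the distance from $x$, so that $a(f)=1$.
By \eqref{eq_step} we have $a(f\circ g^j)\geq1-2j/L$. Summing the last inequality of \eqref{eq_step} for $f\circ g^j$ over $0\leq j<N$, we get
\[NT\Big(1-\frac NL\Big)-N\leq|x,g^Nx|\leq N|g|+2\varphi(T+1),\]
with $\varphi$ from Lemma~\ref{lem_conj}. Since $T\to\infty$ and $\log T\leq\Lambda L$, we have $\varphi(T+1)=o(TL)$.
Fix $\lambda>0$, take $N=\lceil\lambda L\rceil$ and divide by $NT$. This yields $\liminf|g|/T\geq1-\lambda$, and the claim follows.

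\smallskip
In particular, $g$ is axial for large $L$.

\smallskip
\noindent\textit{Claim 2:} $d(c^+,g^+)\to0$ as $L\to\infty$.

By Claim 1 and \eqref{eq_upper} there are numbers $\delta=\delta(L)\to0$ with $p_M(g^\pm)\leq p_M(c^\pm)+\delta$ for all $M\in\I$.
The points $g^+$ and $g^-$ are antipodes. So the choices $M=O(g^\mp)$ give
\[p_{O(g^-)}(c^+)\geq1-\delta\quad\text{and}\quad p_{O(g^+)}(c^-)\geq1-\delta.\]
Since $c$ is balanced, the second inequality says that $\cos r_{O(g^+)}(c^+)\geq1-\delta$.
By \eqref{eq_symm}, the first reads $p_{O(c^+)}(g^-)\geq1-\delta$.
Since axes are balanced, this says that $\cos r_{O(c^+)}(g^+)\geq1-\delta$.
\end{proof}

\section{Proof of the main result and its applications}\label{sec_main}

In this section $\Ga$ has short conjugators. We first combine the two propositions.

\begin{lem}\label{lem_steep}
Let $F_0$ be a $k$-flat and $M_1,\ldots,M_l\in\I$. Let $\xi\in\tits F_0$ be a point at which all functions $p_{M_i}|_{C_{F_0}}$ are differentiable.
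For every $\delta\in(0,1)$ there are an axial $g\in\Ga$ with associated flat $F$ and points $w_1,\ldots,w_l\in C_F$ such that $d(\xi,g^+)<\delta$ and
\[0<|g^+,w_i|<1,\qquad p_{M_i}(g^+)-p_{M_i}(w_i)\geq(1-\delta)\,|g^+,w_i|.\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem_grad}, the gradients at $\xi$ are unit vectors. So for a small $\tau\in(0,\frac12)$ there are points $v_i\in C_{F_0}$ with $|\xi,v_i|=\tau$ and
\[p_{M_i}(v_i)\leq p_{M_i}(\xi)-(1-\tfrac\delta2)\tau.\]
Put $\theta=\delta\tau/4$, and use Proposition~\ref{prop_closing} to choose $g$ with $d(\xi,g^+)<\theta$.
Proposition~\ref{prop_descent} provides $w_i\in C_F$ with $p_{M_i}(w_i)\leq p_{M_i}(v_i)$ and $|g^+,w_i|\leq\tau+\theta<1$. By \eqref{eq_lip},
\[p_{M_i}(g^+)-p_{M_i}(w_i)\geq(1-\tfrac\delta2)\tau-\theta\geq(1-\delta)(\tau+\theta)>0.\qedhere\]
\end{proof}

A convex homogeneous function on $C_{F_0}$ is differentiable at almost every point of $\tits F_0$. So points $\xi$ as in the lemma are dense in $\tits F_0$.

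\begin{proof}[Proof of Theorem~\ref{thm_A}]
We may assume $\eps<1$. First we reduce to finitely many invariant sets.
Let $F_0$ be a $k$-flat and let $q_1,\ldots,q_l$ be $\frac\eps2$-dense in $\tits F_0$.
Choose a limit line $c_i$ of $q_i$ and put $M_i=O(c_i^-)$.
Given $M\in\I$, some point of $\tits F_0$ has an antipode in $M$, so $p_M(q_i)\geq\cos\frac\eps2$ for some $i$.
Lemma~\ref{lem_limit} gives $r_M(c_i^-)\leq\frac\eps2$. By \eqref{eq_lsc}, $r_M\leq\frac\eps2$ on all of $M_i$.
It therefore suffices to find a periodic flat whose boundary comes $\frac\eps2$-close to each $M_i$.

Apply Lemma~\ref{lem_steep} with $1-\delta=\cos\frac\eps2$. Let $u_i\in\tits F$ be the direction of the vector $g^+-w_i\in C_F$.
The restriction of $p_{M_i}$ to $C_F$ is convex and positively homogeneous, hence subadditive. Thus
\[|g^+,w_i|\;p_{M_i}(u_i)\geq p_{M_i}(g^+)-p_{M_i}(w_i)\geq(1-\delta)\,|g^+,w_i|.\]
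Lines in $F$ are balanced, so $\cos r_{M_i}(-u_i)=p_{M_i}(u_i)\geq\cos\frac\eps2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_B}]
If $k=1$, then $X$ is Gromov hyperbolic \cite[III.H.1.5]{BH}. A hyperbolic group is virtually cyclic or acts minimally on its boundary.
So assume that $k\geq2$ and that $\Ga$ does not contain $\Z^2$.

\smallskip
\noindent\textit{Claim 1:} If $F_0$ is a $k$-flat and $M\in\I$, then $p_M=1$ on $\tits F_0$.

Let $\xi\in\tits F_0$ be a point where $p_M|_{C_{F_0}}$ is differentiable, and apply Lemma~\ref{lem_steep} to $M_1=M$.
The flat $F$ is a line, so $w_1=sg^+$ for some $s>0$ with $s\neq1$. Hence $(1-s)\,p_M(g^+)\geq(1-\delta)|1-s|$.
By \eqref{eq_lip} we get $|p_M(\xi)|\geq1-2\delta$, and since $\delta$ is arbitrary, $|p_M(\xi)|=1$.
Such points $\xi$ are dense in the connected sphere $\tits F_0$. By Lemma~\ref{lem_grad}, the continuous function $p_M$ takes the value $1$ there. The claim follows.

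\smallskip
\noindent\textit{Claim 2:} Every point $\xi$ in the boundary of a $k$-flat has a dense orbit.

Let $\eta\in\geo X$ and let $c$ be a limit line of $\eta$. By Lemma~\ref{lem_limit}, \eqref{eq_symm} and Claim 1,
\[\cos r_{O(\xi)}(\eta)=p_{O(\xi)}(c^-)=p_{O(c^-)}(\xi)=1.\]
Thus $\eta\in O(\xi)$.

\smallskip
Now take a ray in a $k$-flat, with endpoint $\xi$, and a limit line $c$ obtained from it. Then $c$ lies in a $k$-flat, namely in a limit of translates of the given one.
For every $M\in\I$, Claim 1 gives $\cos r_M(c^-)=p_M(\xi)=1$, that is, $c^-\in M$. By Claim 2 the orbit of $c^-$ is dense, so $M=\geo X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_C}]
For minimal sets $M$ and $M'$, the function $r_{M'}$ is constant on $M$, and vice versa. So their Hausdorff distance is the least angle between a point of $M$ and a point of $M'$.
Consider a family of minimal sets with mutual distances at least $3\eps$. By Theorem~\ref{thm_A}, each of them is $\eps$-close to a point of one and the same round sphere
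of dimension at most $\rho-1$. These points are $\eps$-separated, so the family has $O(\eps^{1-\rho})$ members. This bounds the Hausdorff dimension by $\rho-1$.
\end{proof}

Recall that $\xi,\eta\in\geo X$ are {\em dual} if there are $\ga_n\in\Ga$ with $\ga_n^{-1}o\to\xi$ and $\ga_no\to\eta$ for $o\in X$.
The {\em duality condition} requires the endpoints of every line to be dual.

\begin{proof}[Proof of Theorem~\ref{thm_D}]
If $\Ga$ is virtually cyclic, then $\geo X$ consists of the two endpoints of an axis and both assertions are clear.
Otherwise $\Ga$ acts minimally on $\geo X$, by Theorem~\ref{thm_B}.
The set of points dual to a given $\xi$ is closed and $\Ga$-invariant. It is non-empty, since it contains $c^-$ for every limit line $c$ of $\xi$.
Hence any two points of $\geo X$ are dual.

For the second assertion we quote \cite[Proposition~6.1]{St}, which builds on \cite{BB,GS}: if the Tits boundary of a Hadamard space with a geometric action has a
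non-empty relatively compact open subset, then there is a periodic rank 1 geodesic or the action on $\geo X$ is not minimal.
\end{proof}

\section{Separated invariant sets}\label{sec_sep}

We drop the assumption on conjugators. Let $M\in\I$ be separated, say with mutual angles at least $\eps_0\in(0,1)$.
After passing to a subset we may assume that $M$ is minimal. Separation will replace Claim 1 in the proof of Proposition~\ref{prop_closing}.

\subsection{Gaps between slopes}
The number of points of $M$ in the boundary of a $k$-flat is bounded. Choose a $k$-flat $F$ for which $K=M\cap\tits F$ has maximal cardinality.
A {\em limit flat} is the image $F'$ of a limit of isometric embeddings $\ga_n|_F$ with $\ga_n\in\Ga$, each precomposed with a translation of $F$.
The limit identifies $\tits F'$ with $\tits F$. Since $M$ is closed, $M\cap\tits F'$ contains $K$ under this identification, and by maximality it equals $K$.
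Limit flats of $F'$ are limit flats of $F$.

\begin{lem}\label{lem_list}
Let $F'$ be $F$ or a limit flat. For $u\in\tits F'$ and $\zeta\in M$, the number $-\<u,\zeta\>$ lies in the finite set
$S_u=\{-\<u,m\>:\ m\in K\}$. In particular, $K\neq\emptyset$ and $p_M(u)=\max S_u$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem_antipode} it suffices to show that every antipode $q\in\tits F'$ of $\zeta$ satisfies $-q\in K$.
A ray to $q$ in $F'$ has a limit line $c$ in a limit flat $F''$, where $c^-$ corresponds to $-q$.
By Lemma~\ref{lem_limit}, $\cos r_M(c^-)=p_M(q)=1$. So $c^-\in M\cap\tits F''=K$.
\end{proof}

\begin{prop}\label{prop_pinned}
Let $c\subset F$ be a line with $c^+=u$, and suppose that $p_M(-u)>0$. For each $L$ let $(g,t,T)$ be an $L$-return of $c$.
Then $g$ is axial for large $L$, and
\[\lim_{L\to\infty}\frac{|g|}T\,p_M(g^\pm)=p_M(\pm u).\]
\end{prop}

\begin{proof}
Put $p=p_M(u)$, and let $\eps>0$ be so small that $J=[p-2\eps,p-\eps]$ is disjoint from $S_u$.
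There is $L_0$ such that for no $\zeta\in M$ the slope of $b_\zeta\circ c$ stays in $J$ on an interval of length $L_0$.
Otherwise we translate the midpoints of longer and longer such intervals into a compact set.
In the limit we obtain a line of direction $u$ in a limit flat and a point of $M$ whose Busemann function has all its slopes along this line in $J$.
This contradicts \eqref{eq_slope} and Lemma~\ref{lem_list}.

Let $L\geq\max\{L_0,2/\eps\}$, and let $f=b_\zeta$ with $\zeta\in M$ and $a(f)\geq p-2\eps$.
Then the slope of $f\circ c$ is at least $p-2\eps$ after time $t+L$. Hence it exceeds $p-\eps$ after time $t+2L\leq t+T$.
So $a'(f)\geq p-\eps$, and \eqref{eq_step} gives $a(f\circ g)\geq p-2\eps$.
Up to a constant, $f\circ g$ is again the Busemann function of a point of $M$, so the argument can be iterated.

Start with a point $m\in K$ such that $-\<u,m\>=p$. Then $a(b_m)=p$. With $x=c(t)$, the last inequality of \eqref{eq_step} yields
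\[b_m(g^nx)-b_m(x)\geq n\big(T(p-2\eps)-1\big)\qquad\text{for all }n\geq1.\]
The same argument applies to the reversed line and $g^{-1}$. Since $p_M(-u)>0$, it shows that $g$ has unbounded orbits for large $L$, so $g$ is axial.
Now \eqref{eq_rate} gives $\liminf\frac{|g|}T\,p_M(g^\pm)\geq p_M(\pm u)$. The opposite bound is \eqref{eq_upper}.
\end{proof}

\subsection{From separated to symmetric sets}

\begin{prop}\label{prop_sym}
If $k\geq2$ and $\Ga$ does not contain $\Z^2$, then $M$ is symmetric.
\end{prop}

\begin{proof}
The function $p_M$ has a constant value $\alpha$ on the minimal set $M$. By Lemma~\ref{lem_sym} it suffices to prove $\alpha=1$.

Fix $m\in K$ and let $u\in\tits F$ satisfy $\angle(u,m)<\eps_0/2$. Then $m$ is the point of $K$ nearest to $u$.
By Lemma~\ref{lem_list}, $p_M(-u)=\<u,m\>>\cos\frac{\eps_0}2$.
Apply Proposition~\ref{prop_pinned} to returns of a line in $F$ with direction $u$.
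Axes are balanced and $|g|\leq T+1$. So for large $L$ we get
\[\cos r_M(g^+)=p_M(g^-)>\cos\tfrac{\eps_0}2.\]
Hence exactly one point of $M$ has angle less than $\eps_0/2$ with $g^+$, and this point is fixed by $g$.
The only fixed points of $g$ are $g^\pm$, by Lemma~\ref{lem_fix}. Therefore $g^+\in M$.
It follows that $p_M(g^-)=1$ and $p_M(g^+)=\alpha$. The two limits in Proposition~\ref{prop_pinned} now read
\[\frac{|g|}T\to\<u,m\>\qquad\text{and}\qquad p_M(u)=\alpha\<u,m\>.\]
This holds for all $u$ near $m$. So $p_M|_{C_F}$ has gradient $\alpha m$ at $m$, and Lemma~\ref{lem_grad} gives $|\alpha|=1$.

If $\alpha=-1$, then $M=\{m\}$ and $\Ga$ fixes $m$. The displacements of a finite generating set are then bounded along a ray to $m$.
The pigeonhole argument from the proof of Lemma~\ref{lem_fix}, applied along this ray, shows that the center of $\Ga$ is infinite.
Abelian subgroups of $\Ga$ are finitely generated \cite[II.7.6]{BH}, so the center contains an axial element $z$.
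Its displacement function is $\Ga$-invariant, hence bounded. Thus $z$ fixes all of $\geo X$.
Since $k\geq2$, this contradicts Lemma~\ref{lem_fix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_E}]
Suppose that $k\geq2$ and that $\Ga$ does not contain $\Z^2$. By Proposition~\ref{prop_sym}, the closed set $M$ is symmetric.
It is a proper subset of $\geo X$, because it is separated and $\tits X$ contains a circle.
By \cite[Theorem~A]{St}, a cocompact Hadamard space with a non-trivial closed symmetric subset at infinity is a Riemannian symmetric space, a Euclidean building or a
non-trivial product. As $k\geq2$, the symmetric space has rank at least $2$ and the building has dimension at least $2$.
A group acting geometrically on such a symmetric space \cite{PR}, on such a building \cite{CC}, or on a non-trivial product of Hadamard spaces \cite{CZ} contains $\Z^2$.
This is a contradiction.
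\end{proof}

\end{document}
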